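\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amscd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Projective bundles over Abelian varieties]{A short proof of Zhang's theorem on projective bundles over Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the projectivization of an $IT^0$ vector bundle on an Abelian variety. L. Zhang showed that $\OO_P(3)$ is very ample and that $\OO_P(2)$ is globally generated, and determined when the latter defines a birational map (cf. Theorem \ref{main}). We give a short proof which uses only Mukai's equivalence and textbook facts. The main point is that non-birationality yields a composition law on $P$, and three formal identities then split $P$ as a product (cf. Theorem \ref{split}).
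\end{abstract}

\maketitle

\section{Introduction}

\textbf{Conventions:} We work over $\CC$, and ``birational'' means birational onto the image. Throughout, $A$ is an Abelian variety of dimension $g\geq 1$, $\hat A$ is its dual, $\iota=(-1)_{\hat A}$, and $\cP$ is the normalized Poincar\'e bundle on $A\times\hat A$. Projections from a product are written $p_i$ and $p_{ij}$. The Fourier--Mukai functor is
$$R\Phi: D^b(A)\to D^b(\hat A),\qquad R\Phi(G)=Rp_{2*}(p_1^*G\otimes\cP).$$
For a bundle, a map or a divisor on $T\times \hat A$, the subscript $t$ indicates restriction to $\{t\}\times\hat A$. A point $\alpha\in\hat A$ also stands for the corresponding line bundle on $A$ and for its pull-backs. Finally, $\mathbb P(E)$ is the bundle of one-dimensional quotients of $E$, which is $\mathbb P_A(E^*)$ in the notation of \cite{Z}.

\medskip

The starting point is a classical theorem on line bundles, which we recall only as background.

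\begin{Theorem}[Lefschetz, Ohbuchi; see \cite{Oh} and \cite{BL}, Sec. 4.5]
If $N$ is an ample line bundle on $A$, then $N^2$ is globally generated and $N^3$ is very ample. Unless $(A,N)$ has a principally polarized factor of positive dimension, $N^2$ is very ample as well.
\end{Theorem}

Zhang found the following counterpart for vector bundles, and our purpose is to simplify its proof.

\begin{Theorem}[\cite{Z}, Thm. 1.2]\label{main}
Let $E$ be an $IT^0$ vector bundle of rank $n\geq1$ on $A$, and let $P=\mathbb P(E)$.
\begin{enumerate}
\item[(1)] The line bundle $\OO_P(3)$ is very ample, and $|\OO_P(2)|$ has no base points.
\item[(2)] The morphism $\phi$ given by $|\OO_P(2)|$ fails to be birational exactly when
$$A\cong A_1\times A_2,\qquad E\cong E_1\boxtimes E_2,\qquad \dim A_1>0,\qquad \chi(A_1,E_1)=1,$$
for some vector bundles $E_i$ on $A_i$, at least one of which has rank one.
\item[(3)] For simple $A$, this happens exactly when a translate of $E$ is $(-1)_A$-invariant and of one of the following types.
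\begin{enumerate}
\item[(i)] $\chi(A,E)=1$, or equivalently $R\Phi(E)$ is the dual of an ample line bundle. Here $\deg\phi=2^n$ for $g=1$, and $\deg\phi=2$ for $g\geq2$.
\item[(ii)] $E\cong\OO_A(\Theta)^{\oplus n}$ with $\Theta$ a principal polarization. Here $\deg\phi=2$.
\end{enumerate}
In both cases, after this translation, $(-1)_A$ lifts to an involution $\sigma$ of $P$ with $\phi\circ\sigma=\phi$. Thus $\phi$ factors through the top row of a commutative square
\[\begin{CD}
P @>>> P/\langle\sigma\rangle\\
@VVV @VVV\\
A @>>> A/\langle(-1)_A\rangle.
\end{CD}\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{Z} the factor of rank one is listed first, whereas we list first the factor with $\chi=1$. That the latter has positive dimension is implicit there; otherwise every $E$ would satisfy the condition. The factor $A_2$ may be a point.
\end{Remark}

\begin{Remark}
Two ideas are taken from \cite{Z}: a point of $P$ should be regarded as an object over $\hat A$, and birationality depends on whether that object contains a divisor of $\hat A$. Zhang works with divisors on a second projective bundle. He constructs two subtori of $A$ from their horizontal and vertical parts, proves that they are complementary, and then recovers $E$ by the inverse transform. Decompositions of this kind go back to \cite{BLNP}, Sec. 5.

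Here a point $x$ is a map $s_x$ from $R\Phi(E)$ to a line bundle, and this brings two simplifications. First, $\phi$ becomes $s_x\mapsto s_x\otimes\iota^*s_x$. This formula gives the birationality criterion, the involution and the degrees, with no need for generic vanishing, for the variant of the multiplication theorem in \cite{Z}, Rem. 2.8, or for the action of $(-1)_A$ on $H^0(E\otimes E)$. Second, multiplying the divisorial factor of $s_x$ by the remaining factor of $s_y$ produces a point $x*y$ of $P$. This operation, which is the new ingredient, splits $P$ and $\OO_P(1)$ by explicit mutually inverse morphisms. The splitting of $A$ and $E$ follows by passing to Albanese varieties.
\end{Remark}

\section{Definitions and preliminary results}

We fix $E$ as in Theorem \ref{main}, and write $\pi:P\to A$ for the projection and $L=\OO_P(1)$. Thus $\pi_*L=E$ and $\pi_*L^2=S^2E$.

\begin{Theorem}[\cite{Mu}, Thm. 2.2 and Sec. 3]\label{mukai}
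The functor $R\Phi$ is an equivalence. For $a\in A$ and $G\in D^b(A)$ one has
$$R\Phi(\CC(a))\cong\cP_a,\quad R\Phi(t_a^*G)\cong R\Phi(G)\otimes\cP_{-a},\quad R\Phi((-1)_A^*G)\cong\iota^*R\Phi(G).$$
\end{Theorem}

\begin{Definition}
An object $G\in D^b(A)$ is $IT^0$ if $H^i(G\otimes\alpha)=0$ for all $i\neq0$ and all $\alpha\in\hat A$.
\end{Definition}

For such $G$, base change shows that $\hat G:=R\Phi(G)$ is a vector bundle whose fibre at $\alpha$ is $H^0(G\otimes\alpha)$, functorially in $G$. Since $\hat E\neq0$, we have $h^0(L\otimes\alpha)=\chi(E)>0$ for every $\alpha$. By the K\"unneth formula it follows that, whenever $E\cong E_1\boxtimes E_2$, both factors are $IT^0$.

Vector bundles have no negative Ext groups, and a nonzero map between them is nonzero on a general fibre. So Theorem \ref{mukai} gives at once:

\begin{Corollary}\label{general}
Let $G$ and $G'$ be $IT^0$. Then $\Hom(G,G'[-i])=0$ for $i>0$, and a nonzero morphism $G\to G'$ induces a nonzero map $H^0(G\otimes\alpha)\to H^0(G'\otimes\alpha)$ for general $\alpha$.
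\end{Corollary}

The case $G'=\CC(a)$ is continuous global generation (\cite{PP}, Prop. 2.13; see also \cite{Sch}). The next lemma and its proof are the easiest case of \cite{PP}, Thm. 2.5 and Prop. 2.9, which build on work of Mumford, Kempf and Lazarsfeld.

\begin{Lemma}\label{span}
The bundle $S^2E$ is $IT^0$, and $H^0(L^2)$ is spanned by the products $ee'$ with $e\in H^0(L\otimes\alpha)$, $e'\in H^0(L\otimes\alpha^{-1})$ and $\alpha\in\hat A$.
\end{Lemma}
\begin{proof}
By Serre duality, $E^*[g]$ is $IT^0$ and
$$H^i(E\otimes E\otimes\alpha)^*=\Hom(E\otimes\alpha,E^*[g-i]).$$
This vanishes for $i>0$ by Corollary \ref{general}. A nonzero linear form $\lambda$ on $H^0(E\otimes E)$ is a nonzero morphism $E\to E^*[g]$. The induced map
$$H^0(E\otimes\alpha)\to H^g(E^*\otimes\alpha)=H^0(E\otimes\alpha^{-1})^*$$
is $e\mapsto\lambda(e\otimes\cdot\,)$, and it is nonzero for general $\alpha$ by the same corollary. Hence the tensors $e\otimes e'$ span $H^0(E\otimes E)$. Both assertions follow because $S^2E$ is a direct summand of $E\otimes E$.
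\end{proof}

On $P\times\hat A$ put $\cL=p_1^*L\otimes(\pi\times 1)^*\cP$. Then $p_{2*}\cL=\hat E$, and we have the evaluation map
$$s:p_2^*\hat E\longrightarrow\cL.$$
At the point $(x,\alpha)$ it evaluates the sections of $L\otimes\alpha$ at $x$. If $u$ and $u'$ are maps from one vector bundle to two line bundles, we write $u\sim u'$ when they differ by an isomorphism of the targets.

\begin{Proposition}\label{univ}
\begin{enumerate}
\item[(a)] The assignment $x\mapsto s_x$ is a bijection from $P$ to the set of nonzero maps $\hat E\to N$ with $N\in\Pic^0(\hat A)$, taken up to $\sim$. The target of $s_x$ is isomorphic to $\cP_{\pi(x)}$.
\item[(b)] Let $T$ be a variety, $\cN$ a line bundle on $T\times\hat A$, and $u:p_2^*\hat E\to\cN$ a map such that $\cN_t\in\Pic^0(\hat A)$ and $u_t\neq0$ for all $t\in T$. Then $u\sim(f\times1)^*s$ for some morphism $f:T\to P$.
\end{enumerate}
\end{Proposition}
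\begin{proof}
Let $\epsilon:p_2^*\hat E\to p_1^*E\otimes\cP$ be the evaluation map on $A\times\hat A$, so that $s$ is the pull-back of $\epsilon$ followed by $\pi^*E\to L$. For $a\in A$, composition with $\epsilon_a$ is the map
$$(E|_a)^*=\Hom(E,\CC(a))\longrightarrow\Hom(\hat E,\cP_a)$$
induced by $R\Phi$. It is bijective by Theorem \ref{mukai}, which proves (a).

In (b) we can write $\cN\cong p_1^*M\otimes(b\times1)^*\cP$ for a morphism $b:T\to A$ and a line bundle $M$ on $T$. The spaces $\Hom(\hat E,\cN_t)$ all have dimension $n$, so by Grauert's theorem they are the fibres of the vector bundle $p_{1*}\mathcal Hom(p_2^*\hat E,\cN)$. Composition with $\epsilon$ maps $\mathcal Hom(b^*E,M)$ to this bundle, bijectively on every fibre. Hence $u$ comes from a nowhere vanishing map $b^*E\to M$, and this quotient defines $f$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\cD\geq0$ be the divisorial part of the zero scheme of $s$ on the smooth variety $P\times\hat A$. We factor
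$$s=v\,w,\qquad w:p_2^*\hat E\to\cL(-\cD),$$
where $v$ is the section of $\OO(\cD)$ defining $\cD$, and $w$ vanishes only in codimension at least two. For every $x\in P$ we have $s_x\neq0$, so $v_x\ne0$ and $w_x\neq0$. In particular the $\cD_x$ are algebraically equivalent effective divisors on $\hat A$. By the theorem on fibre dimensions, there is a dense open set $P^\circ\subset P$ such that $w_x$ vanishes only in codimension at least two for $x\in P^\circ$.

\subsection{Base points and the fibres of $\phi$}

Part (1) follows from the classical method of reducible sections, arranged as in \cite{PP}, Sec. 3.

\begin{Proposition}\label{base}
The bundle $L^2\otimes\beta$ is globally generated for all $\beta\in\hat A$, and $L^3$ is very ample.
\end{Proposition}
\begin{proof}
Let $x\in P$. Since $s_x\neq0$, for general $\alpha$ both $L\otimes\alpha$ and $L\otimes\beta\otimes\alpha^{-1}$ have a section not vanishing at $x$. Their product proves the first claim, and one further factor shows that $L^3$ is globally generated. By the first claim and Lemma \ref{span}, the sheaf
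$$G=\pi_*(I_x\otimes L^2)=\ker\big(S^2E\twoheadrightarrow\CC(\pi(x))\big)$$
is $IT^0$.

Let $Z\subset P$ be a subscheme of length two containing $x$, and write $I_x/I_Z\cong\CC(y)$. The induced map $G\to\CC(\pi(y))$ is nonzero, because $L^2$ is $\pi$-very ample. By Corollary \ref{general}, for general $\alpha$ some section of $L^2\otimes\alpha$ vanishes at $x$ but not on $Z$. Multiplying it by a section of $L\otimes\alpha^{-1}$ which is nonzero at $y$, we obtain a section of $L^3$ with the same property. Hence $L^3$ separates points and tangent vectors.
\end{proof}

Since $\cP\otimes(1\times\iota)^*\cP$ is trivial, every $x\in P$ determines, up to a scalar, a map
$$q_x=s_x\otimes\iota^*s_x:\hat E\otimes\iota^*\hat E\longrightarrow\OO_{\hat A}.$$
For a principal polarization, the following lemma is familiar from Wirtinger duality.

\begin{Lemma}\label{fibres}
We have $\phi(x)=\phi(y)$ if and only if $q_x$ is a nonzero constant multiple of $q_y$.
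\end{Lemma}
\begin{proof}
On the fibre at $\alpha$, the map $q_x$ sends $e\otimes e'$ to $(ee')(x)$. So the condition says that the evaluations at $x$ and at $y$ agree, up to one constant, on all products $ee'$. These span $H^0(L^2)$ by Lemma \ref{span}.
\end{proof}

\begin{Corollary}\label{bir}
If $\cD=0$, then $\phi$ is birational.
\end{Corollary}
\begin{proof}
Let $x\in P^\circ$ and suppose that $\phi(y)=\phi(x)$. The open set $U\subset\hat A$ where $q_x$ does not vanish has complement of codimension at least two. A nonzero decomposable tensor determines its factors up to scalars. So Lemma \ref{fibres} shows that over $U$ the maps $s_x$ and $s_y$ are surjective with the same kernel. The resulting isomorphism between their targets extends from $U$ to $\hat A$. Thus $s_x\sim s_y$, and $x=y$ by Proposition \ref{univ}(a).
\end{proof}

\subsection{The splitting of $P$}

\begin{Theorem}\label{split}
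If $\cD\neq0$, then $A$ and $E$ decompose as in Theorem \ref{main}(2).
\end{Theorem}
\begin{proof}
\emph{Step 1: a composition law.} For $x,y\in P$, the map
$$v_xw_y:\hat E\to\cL_y(\cD_x-\cD_y)$$
is nonzero and its target lies in $\Pic^0(\hat A)$. Proposition \ref{univ}(b) therefore gives a morphism $m:P\times P\to P$, written $(x,y)\mapsto x*y$, such that
\begin{equation}\label{law}
(m\times1)^*s\sim p_{13}^*v\cdot p_{23}^*w.
\end{equation}
In particular $v_{x*y}w_{x*y}=s_{x*y}\sim v_xw_y$. If $y\in P^\circ$, then $w_y$ vanishes on no divisor, so $\cD_{x*y}\leq\cD_x$. These two divisors are algebraically equivalent, hence equal. Therefore
\begin{equation}\label{parts}
v_{x*y}\sim v_x\quad\text{and}\quad w_{x*y}\sim w_y\qquad(x\in P,\ y\in P^\circ).
\end{equation}
By Proposition \ref{univ}(a) we obtain
\begin{equation}\label{band}
x*x=x,\qquad (x*y)*z=x*z,\qquad z*(x*y)=z*y.
\end{equation}
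Indeed, the first identity holds by definition. The other two follow from \eqref{parts} for $y\in P^\circ$, and then hold for all $y$ by continuity.

\emph{Step 2: splitting $P$ and $L$.} The identities \eqref{band} say that $P$ is a rectangular band, and we use the standard decomposition of such a semigroup (\cite{Ho}, Thm. 1.1.3; cf. \cite{Br}, Sec. 2.3 for varieties). Fix $o\in P^\circ$ and consider the closed subvarieties $P_1=P*o$ and $P_2=o*P$. By \eqref{band}, the morphisms
$$m:P_1\times P_2\to P\qquad\text{and}\qquad P\to P_1\times P_2,\quad x\mapsto(x*o,\,o*x)$$
are inverse to each other. We use them to identify $P$ with $P_1\times P_2$; in particular both factors are smooth.

If $P_1$ were a point, then $\cD_x=\cD_{x*o}$ would not depend on $x$, so $\cD$ would contain some $P\times\{\alpha\}$. Every section of $L\otimes\alpha$ would then vanish identically, whereas $h^0(L\otimes\alpha)>0$. Hence $\dim P_1>0$.

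Now restrict \eqref{law} to $P_1\times P_2\times\{0\}$. Comparing targets gives
$$L\cong L_1\boxtimes L_2,\qquad L_1=\OO(\cD)|_{P_1\times\{0\}},\quad L_2=\cL(-\cD)|_{P_2\times\{0\}}.$$
The left side of \eqref{law} becomes the evaluation map $H^0(L)\otimes\OO_P\to L$. Consequently every section of $L$ is the product of the single section $v|_{P_1\times\{0\}}$ of $L_1$ with a section of $L_2$. As $H^0(L)=H^0(L_1)\otimes H^0(L_2)\neq0$, this forces $h^0(L_1)=1$.

\emph{Step 3: splitting $A$ and $E$.} The projection $\pi$ is an Albanese map of $P$. Hence $A\cong A_1\times A_2$ and $\pi=\pi_1\times\pi_2$ for Albanese maps $\pi_i:P_i\to A_i$. It follows that
$$E=\pi_*L\cong E_1\boxtimes E_2,\qquad E_i=\pi_{i*}L_i.$$
The product of any fibre of $\pi_1$ with any fibre of $\pi_2$ is $\mathbb P^{n-1}$, which is not a product of two varieties of positive dimension. So one of the $\pi_i$ is bijective, and thus an isomorphism. The corresponding $E_i$ is a line bundle. The other one is then the restriction of $E$ to a slice, so it is locally free.

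Since $E_1$ is $IT^0$, we have $\chi(E_1)=h^0(L_1)=1$. Finally, if $A_1$ were a point, a slice $P_1\times\{x_2\}$ would lie in a fibre of $\pi$ and $L_1$ would be very ample. This is impossible, because $h^0(L_1)=1$ and $\dim P_1>0$.
\end{proof}

\subsection{The involution and the degree of $\phi$}

We recall that on an Abelian variety an effective line bundle with $\chi\neq0$ is ample, and that on a simple one every nonzero effective divisor is ample (\cite{Mum}, Sec. 6 and 16).

\begin{Proposition}\label{chione}
Suppose that $\chi(E)=1$. Then $\hat E^*$ is an ample line bundle. After a translation, $E$ is $(-1)_A$-invariant and $(-1)_A$ lifts to an involution $\sigma$ of $P$ with $\phi\circ\sigma=\phi$; in particular $\phi$ is not birational. Moreover, $\deg\phi=2^n$ if $g=1$, and $\deg\phi=2$ if $A$ is simple and $g\geq2$.
\end{Proposition}
\begin{proof}
The bundle $M=\hat E^*$ has rank one, and $H^i(M)=\Ext^i(E,\CC(0))$ by Theorem \ref{mukai}. So $h^0(M)=\chi(M)=n$, and $M$ is ample. Now $\cD_x$ is the whole zero scheme of $s_x$. By Proposition \ref{univ}(a), $x\mapsto\cD_x$ identifies $P$ with the set of effective divisors algebraically equivalent to $M$, and Lemma \ref{fibres} reads
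\begin{equation}\label{sum}
\phi(x)=\phi(y)\iff\cD_x+\iota^*\cD_x=\cD_y+\iota^*\cD_y.
\end{equation}

Translating $E$ twists $M$ by an arbitrary element of $\Pic^0(\hat A)$, so we may assume that $\iota^*M\cong M$. Then $(-1)_A^*E\cong E$ by Theorem \ref{mukai}. Proposition \ref{univ}(b), applied to $(1\times\iota)^*s$, gives a morphism $\sigma:P\to P$ with $\cD_{\sigma(x)}=\iota^*\cD_x$. It is an involution, it covers $(-1)_A$ because $\iota^*\cP_a\cong\cP_{-a}$, and $\phi\circ\sigma=\phi$ by \eqref{sum}.

As $L$ is ample, $\phi$ is finite, and its degree is the number of points in a general fibre. If $g=1$, a general $\cD_x$ is a sum of points $z_1,\dots,z_n$ such that the $2n$ points $\pm z_i$ are distinct. The solutions $\cD_y$ of \eqref{sum} are obtained by choosing one point from each pair $\pm z_i$, so $\deg\phi=2^n$.

Suppose that $A$, and hence $\hat A$, is simple with $g\geq2$. If $\cD_x$ is a prime divisor, then by \eqref{sum} the fibre through $x$ is $\{x,\sigma(x)\}$. It is thus enough to show that $\cD_x$ is prime for very general $x$. A divisor which is not prime is a sum of two ample effective divisors. Fix their algebraic equivalence classes, for which there are countably many choices, and let $n_1,n_2\geq1$ be their Euler characteristics. The sums in question form a family of dimension at most $(g+n_1-1)+(g+n_2-1)$. By Riemann--Roch, $\chi$ of an ample class is a fixed multiple of the determinant of its Hermitian form. Minkowski's determinant inequality therefore gives
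$$n\geq\big(n_1^{1/g}+n_2^{1/g}\big)^g\geq n_1+n_2+2^g-2.$$
So the family has dimension at most $n+2g-2^g<n+g-1=\dim P$, as required.
\end{proof}

\begin{Remark}
The criterion of \cite{Z}, Lemma 3.3 compares only the supports of the two divisors in \eqref{sum}. At special points the multiplicities matter: for $g=1$ and $n=3$, the divisors $2z_1+z_2$ and $z_1+2z_2$ have different images under $\phi$ when $z_2\neq\pm z_1$.
\end{Remark}

\begin{proof}[End of the proof of Theorem \ref{main}]
Part (1) is Proposition \ref{base}.

If $\phi$ is not birational, then $\cD\neq0$ by Corollary \ref{bir}, and Theorem \ref{split} gives the decomposition in (2). Conversely, suppose that such a decomposition is given. Since one factor has rank one, $P\cong\mathbb P(E_1)\times\mathbb P(E_2)$ and $L\cong\OO(1)\boxtimes\OO(1)$. Hence $\phi$ is the product $\phi_1\times\phi_2$ of the corresponding maps, followed by a Segre embedding. Proposition \ref{chione} applies to $E_1$ and shows that $\phi_1$ is not birational, so neither is $\phi$. This proves (2).

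If $A$ is simple, then $A_2$ is a point. The condition in (2) becomes $E\cong E_1^{\oplus k}$, where $\chi(E_1)=1$ and either $k=1$ or $E_1$ is a line bundle. The first alternative is case (i), and all assertions about it are contained in Proposition \ref{chione}. In the second alternative $E_1$ is a principal polarization, which is case (ii). Then $P\cong A\times\mathbb P^{n-1}$ and $\phi_2$ is a Veronese embedding. Applying Proposition \ref{chione} to $E_1$, we find that $\deg\phi=\deg\phi_1=2$, and that after a translation $E$ is $(-1)_A$-invariant and $\phi$ is invariant under $\sigma=(-1)_A\times\mathrm{id}$. This proves (3).
\end{proof}

\end{document}
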